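\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lphi}{\mathcal L_\phi}

\begin{document}

\title[Sharp rate of convergence for fast diffusion]{A short proof of the sharp rate of convergence to non-degenerate profiles for fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that rescaled solutions of the subcritical fast diffusion equation on a bounded domain converge to a non-degenerate asymptotic profile at the rate predicted by linearization. The solutions may change sign and the boundary may be irregular. This covers both main theorems of Akagi (2023), in the stronger form due to Akagi and Maekawa. The derivative of the energy is written as a weight times an $L^2$ function, and the weight is replaced by its limit by means of H\"older's inequality. Relative error bounds, smoothing estimates and time-dependent eigenvalue problems are not needed.
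\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\Omega\subset\R^N$ be a bounded domain and let $2<q<2N/(N-2)_+$. Given $u_0\in H^1_0(\Omega)\setminus\{0\}$, consider the fast diffusion problem
\[
\partial_t(|u|^{q-2}u)=\Delta u\ \text{ in }\Omega\times(0,\infty),
\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0 .
\]
Its solution becomes zero at a finite time $t_*=t_*(u_0)$, and its $H^1_0$-norm is comparable to $(t_*-t)^{1/(q-2)}$ until then (see \cite{BH80,AK13}). The function $v(s)=(t_*-t)^{-1/(q-2)}u(t)$ of the new time $s=\log(t_*/(t_*-t))$ satisfies
\begin{equation}\label{eq}
\partial_s(|v|^{q-2}v)=\Delta v+\lambda_q|v|^{q-2}v\ \text{ in }\Omega\times(0,\infty),
\qquad v|_{\partial\Omega}=0,
\end{equation}
with $\lambda_q=(q-1)/(q-2)$. The right-hand side equals $-J'(v)$ for the energy
\[
J(w)=\frac12\int_\Omega|\nabla w|^2\,\d x-\frac{\lambda_q}{q}\int_\Omega|w|^q\,\d x,
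\qquad w\in H^1_0(\Omega).
\]
The nonzero critical points $\phi$ of $J$ are called \emph{asymptotic profiles}.

Solutions of \eqref{eq} are understood in the weak (energy) sense of \cite[\S2]{A16}. We use only the following two properties, which belong to the basic existence theory (see \cite[\S2 and Appendix]{A16} and \cite[\S2]{AM}).
\begin{itemize}
\item[(W1)] The map $v:[0,\infty)\to H^1_0(\Omega)$ is locally bounded, $|v|^{q-2}v$ is locally Lipschitz with values in $H^{-1}(\Omega)$, and $\partial_s(|v|^{q-2}v)=-J'(v)$ for a.e.\ $s$.
\item[(W2)] The function $z=|v|^{(q-2)/2}v$ lies in $W^{1,2}_{\rm loc}([0,\infty);L^2(\Omega))$, the energy $J(v(s))$ is non-increasing, and
\[
\frac{4(q-1)}{q^2}\|\partial_sz(s)\|_{L^2(\Omega)}^2\le-\frac{\d}{\d s}J(v(s))
\quad\text{for a.e.\ }s>0.
\]
\end{itemize}

From now on $\phi$ is a \emph{non-degenerate} profile. This means that
\[
\Lphi:=J''(\phi)=-\Delta-\lambda_q(q-1)|\phi|^{q-2}
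\]
has trivial kernel in $H^1_0(\Omega)$. By the Fredholm alternative, $\Lphi$ is then an isomorphism onto $H^{-1}(\Omega)$. The eigenvalues of
\begin{equation}\label{ep}
-\Delta e=\mu|\phi|^{q-2}e,\qquad e\in H^1_0(\Omega),
\end{equation}
form a sequence $0<\mu_1\le\mu_2\le\cdots\to\infty$. Let $\mu_k$ be the first one exceeding $\lambda_q(q-1)$, and put
\[
\nu_k=\mu_k-\lambda_q(q-1),\qquad \lambda_0=\frac{2\nu_k}{q-1}.
\]
The slowest decaying mode of the linearization of \eqref{eq} at $\phi$ behaves like $\e^{-\lambda_0s/2}$, and so $\lambda_0$ is called the \emph{sharp rate}.

For non-negative solutions on smooth domains, convergence at this rate was first proved by Bonforte and Figalli \cite{BF21}. Their entropy method builds on the uniform convergence of the relative error $v/\phi-1$ shown in \cite{BGV12}. Akagi \cite{A23} introduced an energy method based on gradient inequalities. On $C^{1,1}$ domains it gives an explicit, smaller rate for solutions of any sign \cite[Theorem 1.1]{A23} and the sharp rate for non-negative ones \cite[Theorem 1.4]{A23}. Choi, McCann and Seis \cite{CMS} treated non-negative solutions by smoothing estimates and dynamical systems arguments, allowing also degenerate profiles. Akagi and Maekawa \cite{AM} obtained the sharp rate for solutions of any sign on any bounded domain, and proved it optimal for least-energy profiles. The energy method has since been adapted to degenerate profiles in \cite{KY,AIM}.

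Our aim is a short proof of the following statement. It is \cite[Theorem 1.2]{AM}, and it contains both theorems of \cite{A23} just mentioned.

\begin{theorem}[Sharp rate for solutions of any sign]\label{T:main}
Let $\phi$ be a non-degenerate profile, and let $v$ be a weak solution of \eqref{eq} with $v(s_n)\to\phi$ in $H^1_0(\Omega)$ along some sequence $s_n\to\infty$. Then, for some $C>0$ and all $s\ge0$,
\begin{equation}\label{main}
0\le J(v(s))-J(\phi)\le C\e^{-\lambda_0s},\qquad
\|v(s)-\phi\|_{H^1_0(\Omega)}^2\le C\e^{-\lambda_0s}.
\end{equation}
\end{theorem}

Theorem 1.4 of \cite{A23} is the first estimate for $v\ge0$. The next corollary recovers Theorem 1.1 and Corollaries 1.5 and 1.6 of that paper. Here $C_q$ is the best constant in $\|w\|_{L^q(\Omega)}\le C_q\|\nabla w\|_{L^2(\Omega)}$ on $H^1_0(\Omega)$.

\begin{corollary}[Other forms of the decay estimate]\label{C:forms}
In the setting of Theorem \ref{T:main}, the bounds \eqref{main} hold with $\lambda_0$ replaced by any $\lambda$ such that
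\begin{equation}\label{old}
0<\lambda<\frac{2}{q-1}\,C_q^{-2}\|\phi\|_{L^q(\Omega)}^{-(q-2)}\,\frac{\nu_k}{\mu_k}.
\end{equation}
Moreover, for all $s\ge0$,
\begin{equation}\label{entropy}
\int_\Omega|v(s)-\phi|^2|\phi|^{q-2}\,\d x+\|J'(v(s))\|_{H^{-1}(\Omega)}^2\le C\e^{-\lambda_0s}.
\end{equation}
\end{corollary}

The constants in our proof are uniform near $\phi$, so the stability results \cite[Corollary 1.3]{A23} and \cite[Corollary 1.3]{AM} follow as well.

\begin{corollary}[Exponential stability]\label{C:stab}
Suppose that the non-degenerate profile $\phi$ has the least energy among all profiles. There are $\delta_0,C>0$ such that every weak solution of \eqref{eq} with $t_*(v(0))=1$ and $\|v(0)-\phi\|_{H^1_0(\Omega)}\le\delta_0$ satisfies
\[
\|v(s)-\phi\|_{H^1_0(\Omega)}\le C\|v(0)-\phi\|_{H^1_0(\Omega)}\,\e^{-\lambda_0s/2}
\quad\text{for all }s\ge0.
\]
\end{corollary}

\begin{remark}[Comparison with \cite{A23} and \cite{AM}]
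The plan of combining (W2) with a gradient inequality is taken from \cite{A23}. So is the identity $J'(v)=|v|^{(q-2)/2}g$, where $g$ is a multiple of $\partial_sz$. The dissipation is thus a multiple of $\int|J'(v)|^2|v|^{2-q}\,\d x$, and the difficulty is the singular, moving weight $|v|^{2-q}$.

To reach $\lambda_0$, the paper \cite{A23} compares this weight pointwise with $\phi^{2-q}$. That requires positivity, a preliminary rate of convergence and the quantitative relative error estimate of \cite{BF21}. The paper \cite{AM} avoids relative errors by proving a gradient inequality with the moving weight itself, and we follow it in this. Its proof constructs time-dependent weighted spaces, studies the linearization at $v(s)$ in them, and estimates the convergence of its eigenvalues. A second proof there uses an $\varepsilon$-approximation of the time-dependent norm.

Our simplification is to keep $g$ as the unknown and never divide by the weight. The functions $|v|^{(q-2)/2}g$ and $|\phi|^{(q-2)/2}g$ are close in $H^{-1}(\Omega)$ by H\"older's inequality, wherever the zeros of $v$ and $\phi$ lie. Only one fixed operator then has to be examined. The error is a higher power of the energy gap, so a single scalar inequality gives $\lambda_0$ with no bootstrap.
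\end{remark}

\noindent{\bf Plan of the paper.} Section \ref{S:GI} contains the gradient inequality. Theorem \ref{T:main} is proved in Section \ref{S:conv} and the corollaries in Section \ref{S:cor}.

\medskip
\noindent{\bf Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|w\|=\|\nabla w\|_2$ for that of $H^1_0(\Omega)$, $\|\cdot\|_*$ for the dual norm on $H^{-1}(\Omega)$, and $\langle\cdot,\cdot\rangle$ for the duality pairing. We set
\[
\rho(w)=|w|^{(q-2)/2},\qquad r=\frac{2q}{q-2},\qquad
\gamma=\min\Big\{1,\frac{q-2}{2}\Big\}.
\]
The constant $C$ may change from one line to the next. It depends only on $\Omega$, $q$ and $\phi$, except in Theorem \ref{T:main} and Corollary \ref{C:forms}, where it may also depend on $v$.

\section{A gradient inequality with the sharp constant}\label{S:GI}

Since $1/r+1/q=1/2$, the H\"older and Sobolev inequalities give
\begin{equation}\label{holder}
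\|ah\|_2\le C_q\|a\|_r\|h\|,\qquad \|ag\|_*\le C_q\|a\|_r\|g\|_2
\end{equation}
for $a\in L^r(\Omega)$, $h\in H^1_0(\Omega)$ and $g\in L^2(\Omega)$. Let $w=\phi+h$ with $\|h\|\le1$. Then
\begin{equation}\label{rho}
\|\rho(w)\|_r\le C,\qquad\|\rho(w)-\rho(\phi)\|_r\le C\|h\|^\gamma .
\end{equation}
Indeed, put $p=(q-2)/2$, so that $pr=q$. The function $|\rho(w)-\rho(\phi)|$ is at most $|h|^p$ if $p\le1$, and at most $p(|w|+|\phi|)^{p-1}|h|$ if $p>1$. In both cases \eqref{rho} follows from the H\"older and Sobolev inequalities.

The functional $J$ is of class $C^2$, with $J''(w)=-\Delta-\lambda_q(q-1)\rho(w)^2$. Factoring $\rho(w)^2-\rho(\phi)^2$ and using \eqref{holder} and \eqref{rho}, we see that $J''(w)-\Lphi$ has norm at most $C\|h\|^\gamma$ as a map from $H^1_0(\Omega)$ to $H^{-1}(\Omega)$. As $J'(\phi)=0$, integration along the segment from $\phi$ to $w$ yields
\begin{align}
\|J'(w)-\Lphi h\|_*&\le C\|h\|^{1+\gamma},\label{T1}\\
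\big|J(w)-J(\phi)-\tfrac12\langle\Lphi h,h\rangle\big|&\le C\|h\|^{2+\gamma}.\label{T2}
\end{align}

The spectrum enters only through the next lemma, which uses the familiar Birman--Schwinger symmetrization.

\begin{lemma}[Linear inequality]\label{L:lin}
If $g\in L^2(\Omega)$ and $\xi=\Lphi^{-1}(\rho(\phi)g)$, then $\langle\Lphi\xi,\xi\rangle\le\nu_k^{-1}\|g\|_2^2$.
\end{lemma}

\begin{proof}
We have $\langle\Lphi\xi,\xi\rangle=(Tg,g)_{L^2}$, where $Tg=\rho(\phi)\Lphi^{-1}(\rho(\phi)g)$. The operator $T$ on $L^2(\Omega)$ is self-adjoint, and it is compact because $H^1_0(\Omega)$ embeds compactly in $L^q(\Omega)$. It therefore suffices to show that each positive eigenvalue $\tau$ of $T$ is at most $\nu_k^{-1}$. If $Tg=\tau g$ with $g\ne0$, the corresponding $\xi$ satisfies $\rho(\phi)\xi=\tau g$. Hence $\xi\ne0$ and $\Lphi\xi=\tau^{-1}|\phi|^{q-2}\xi$. So $\lambda_q(q-1)+\tau^{-1}$ is an eigenvalue of \eqref{ep} exceeding $\lambda_q(q-1)$, which gives $\tau^{-1}\ge\nu_k$.
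\end{proof}

\begin{lemma}[Gradient inequality]\label{L:GI}
There are $\delta\in(0,1]$ and $B,C>0$ with the following property. Suppose that $\|w-\phi\|\le\delta$, that $E:=J(w)-J(\phi)\ge0$, and that $J'(w)=\rho(w)g$ for some $g\in L^2(\Omega)$. Then
\begin{align}
\|w-\phi\|&\le C\|g\|_2,\label{G1}\\
2\nu_kE\,(1-BE^{\gamma/2})&\le\|g\|_2^2.\label{G2}
\end{align}
\end{lemma}

\begin{proof}
Put $h=w-\phi$. The invertibility of $\Lphi$ and \eqref{holder}--\eqref{T1} give
\[
\|h\|\le C\|\Lphi h\|_*\le C\|g\|_2+C\delta^\gamma\|h\|,
\]
and \eqref{G1} follows for small $\delta$. Now let $\xi=\Lphi^{-1}(\rho(\phi)g)$, so that $\|\xi\|\le C\|g\|_2$. By \eqref{holder}--\eqref{T1} and \eqref{G1},
\[
\|\Lphi(h-\xi)\|_*\le\|\Lphi h-J'(w)\|_*+\|(\rho(w)-\rho(\phi))g\|_*\le C\|g\|_2^{1+\gamma}.
\]
Since $\Lphi$ is symmetric, Lemma \ref{L:lin} implies
\[
\langle\Lphi h,h\rangle=\langle\Lphi\xi,\xi\rangle+\langle\Lphi(h-\xi),h+\xi\rangle
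\le\nu_k^{-1}\|g\|_2^2+C\|g\|_2^{2+\gamma}.
\]
With \eqref{T2} and \eqref{G1}, this becomes
\[
2\nu_kE\le\|g\|_2^2+C\|g\|_2^{2+\gamma}.
\]
If $\|g\|_2^2\le2\nu_kE$, the last term is at most $CE^{1+\gamma/2}$ and we obtain \eqref{G2}. Otherwise \eqref{G2} is trivial.
\end{proof}

\section{Exponential convergence with the sharp rate}\label{S:conv}

Let $v$ be a weak solution of \eqref{eq}, and set
\[
h=v-\phi,\qquad H=J(v)-J(\phi),\qquad g=-\frac{2(q-1)}{q}\,\partial_sz .
\]
Note that $|v|^{q-2}v=|z|^{1-2/q}z$ is a $C^1$ function of $z$, and that $z(x,\cdot)$ is locally absolutely continuous for a.e.\ $x$. The chain rule gives $\partial_s(|v|^{q-2}v)=-\rho(v)g$. Thus (W1) and (W2) yield
\begin{equation}\label{flow}
J'(v)=\rho(v)g,\qquad\|g\|_2^2\le-(q-1)H'\qquad\text{for a.e.\ }s>0.
\end{equation}
We do not need $H$ to be absolutely continuous. When integrating, we use only that $\int_a^bF'\,\d s\le F(b)-F(a)$ for every non-decreasing function $F$.

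\begin{proposition}[Decay near the profile]\label{P:local}
There are $\delta_0,C>0$, depending only on $\Omega$, $q$ and $\phi$, with the following property. If $\|h(s_0)\|\le\delta_0$ for some $s_0\ge0$ and $H\ge0$ on $[s_0,\infty)$, then
\[
\|h(s)\|^2\le CH(s)\quad\text{and}\quad H(s)\le CH(s_0)\e^{-\lambda_0(s-s_0)}
\quad\text{for all }s\ge s_0.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the energy controls the distance.} This is a variant of the \L ojasiewicz--Simon trapping argument \cite{Simon}. As in \cite[\S4]{A23}, we follow $|v|^{q-2}v$ in $H^{-1}(\Omega)$. Put
\[
f=|v|^{q-2}v-|\phi|^{q-2}\phi,\qquad y=\|f\|_*^2 .
\]
The function $y$ is locally Lipschitz by (W1). By convexity, $\frac1q(\|v\|_q^q-\|\phi\|_q^q)\le\langle|v|^{q-2}v,h\rangle$. Together with $-\Delta\phi=\lambda_q|\phi|^{q-2}\phi$, this gives
\[
H\ge\tfrac12\|h\|^2-\lambda_q\langle f,h\rangle\ge\tfrac14\|h\|^2-\lambda_q^2y,
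\]
that is,
\begin{equation}\label{convex}
\|h\|^2\le4H+4\lambda_q^2y\qquad\text{for all }s\ge0.
\end{equation}

Next, $\partial_sf=-J'(v)$ and $\lambda_qf=-\Delta h-J'(v)$. By \eqref{T1}, both right-hand sides have norm at most $C\|h\|$ in $H^{-1}(\Omega)$ when $\|h\|\le1$. Hence \eqref{G1} and \eqref{flow} provide a constant $K\ge1$ such that
\begin{equation}\label{y}
y+|y'|\le C\|h\|^2\le-KH'
\end{equation}
for a.e.\ $s\ge s_0$ at which $\|h(s)\|\le\delta$.

Let $\eta=\delta^2/(4+4\lambda_q^2)$. Both $y(s_0)$ and $H(s_0)$ are at most $C\delta_0^2$ if $\delta_0\le1$, so we may choose $\delta_0$ such that $y(s_0)+KH(s_0)<\eta$. In particular $H<\eta$ on $[s_0,\infty)$. Suppose that $y$ reaches $\eta$ at a first time $t>s_0$. Then $\|h\|\le\delta$ on $[s_0,t]$ by \eqref{convex}. Integrating \eqref{y} and using $H(t)\ge0$, we get $y(t)\le y(s_0)+KH(s_0)<\eta$, a contradiction.

Therefore $y<\eta$ and $\|h\|\le\delta$ on $[s_0,\infty)$. By \eqref{y}, both $y$ and $y'$ are integrable there. So $y$ tends to $0$, and
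\[
y(s)\le\int_s^\infty|y'|\,\d\sigma\le KH(s)\qquad\text{for }s\ge s_0.
\]
Now \eqref{convex} gives the first assertion.

\emph{Step 2: decay of the energy.} Put $\alpha=\gamma/2$. By Step 1, \eqref{G2} and \eqref{flow},
\[
H'\le-\lambda_0H(1-BH^\alpha)\qquad\text{a.e.\ on }(s_0,\infty).
\]
Decrease $\delta_0$ so that $BH(s_0)^\alpha\le1/2$. Fix $s>s_0$; we may assume $H(s)>0$. On $[s_0,s]$ the function $Y=H^{-\alpha}-B$ is positive and non-decreasing, and the last inequality reads $(\log Y)'\ge\alpha\lambda_0$. Consequently,
\[
H(s)^{-\alpha}\ge Y(s)\ge Y(s_0)\e^{\alpha\lambda_0(s-s_0)}
\ge\tfrac12H(s_0)^{-\alpha}\e^{\alpha\lambda_0(s-s_0)},
\]
which is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Since $H$ is non-increasing and $H(s_n)\to0$, we have $H\ge0$. Proposition \ref{P:local}, applied with $s_0=s_n$ for one large $n$, gives \eqref{main} for $s\ge s_0$. On $[0,s_0]$ both $H$ and $\|h\|$ are bounded, so \eqref{main} holds there after enlarging $C$.
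\end{proof}

\section{Proofs of corollaries}\label{S:cor}

\begin{proof}[Proof of Corollary \ref{C:forms}]
Let $e$ be an eigenfunction of \eqref{ep} for $\mu_k$. By \eqref{holder},
\[
\|e\|^2=\mu_k\|\rho(\phi)e\|_2^2\le\mu_kC_q^2\|\phi\|_q^{q-2}\|e\|^2 .
\]
Thus the upper bound in \eqref{old} is at most $\lambda_0$, and the first claim follows. The integral in \eqref{entropy} is at most $C\|v(s)-\phi\|^2$ by \eqref{holder}. So is the other term, because $J'(\phi)=0$ and $J''$ is bounded on bounded sets. Hence \eqref{main} implies \eqref{entropy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:stab}]
By \cite[Theorem 1]{AK13} (see also \cite[Theorem 1.1]{AM}), a solution with $t_*(v(0))=1$ converges in $H^1_0(\Omega)$ to some profile $\psi$ along a sequence of times tending to infinity. Hence $J(v(s))\ge J(\psi)\ge J(\phi)$ for all $s\ge0$. Apply Proposition \ref{P:local} with $s_0=0$, and note that $H(0)\le C\|v(0)-\phi\|^2$ by \eqref{T2}.
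\end{proof}

\begin{remark}[Other operators]
Sections \ref{S:GI} and \ref{S:conv} use only that $-\Delta$ is the Riesz map of a Hilbert space embedded densely and compactly in $L^q(\Omega)$. Theorem \ref{T:main} therefore holds for any such operator and any solution satisfying the analogues of (W1) and (W2). One example is the restricted fractional Laplacian with subcritical $q$, whose energy solutions are studied in \cite{AS}. The sharp rate for sign-changing solutions of the fractional equation is mentioned as an open problem in \cite[\S1.2]{KY}.
\end{remark}

\end{document}
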